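\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\restriction}

\title{Hypersmoothness of commutative monoid shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finitely generated commutative monoid $M$ and every alphabet $\Omega$, we determine whether the shift action of $M$ on $\Omega^M$ generates a hypersmooth equivalence relation. The main new ingredient is that every Borel action of the positive cone of a countable linearly preordered abelian group generates a hypersmooth equivalence relation. In particular, so does any countable family of commuting Borel maps of which all but one are injective. We also show that every Borel action of a countable commutative monoid is hypersmooth almost everywhere, for every Borel probability measure.
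\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivalence relation on a standard Borel space is \emph{smooth} when it is the kernel of a Borel map into a standard Borel space, and \emph{hypersmooth} when it is an increasing union of countably many smooth relations. Schneider \cite{Sch} proved that the shift action of $\N^2$ on $2^{\N^2}$ generates a hypersmooth relation. In this paper we replace $\N^2$ by an arbitrary finitely generated commutative monoid and $2$ by an arbitrary alphabet, and we decide every case.

A Borel action of a countable commutative monoid $M$ on a standard Borel space $X$ generates the equivalence relation
\[
x\mathrel{E^X_M}y \quad :\Longleftrightarrow \quad (\exists a,b\in M)\ ax=by.
\]
We call the action hypersmooth if $E^X_M$ is. Given a standard Borel space $\Omega$, we write $E(M,\Omega)$ for the relation generated by the shift $(ax)(p)=x(p+a)$ on $\Omega^M$. Let $G$ be the Grothendieck group of $M$, and let $\bar M$ be the image of $M$ in $G$. The \emph{rank} of $M$ is the torsion-free rank of $G$, and the \emph{unit rank} of $M$ is the torsion-free rank of $\bar M\cap-\bar M$.

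\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated commutative monoid of rank $d$ and unit rank $d_0$, and let $\Omega$ be a standard Borel space with at least two points. Then $E(M,\Omega)$ is hypersmooth if and only if
\begin{enumerate}[(i)]
 \item $d-d_0\leq 1$, or
 \item $d=2$ and $\Omega$ is finite.
\end{enumerate}
In case \textup{(i)}, every Borel action of $M$ is hypersmooth.
\end{theorem}

For instance, $E(\N^k\times\Z^m,\Omega)$ is hypersmooth exactly when $k\leq 1$, or $(k,m)=(2,0)$ and $\Omega$ is finite. Case (i) comes from a theorem that needs no assumption of finite generation, freeness, or countability of classes.

\begin{theorem}\label{thm:linear}
Let $M$ be a submonoid of a countable abelian group $G$ such that $M\cup-M=G$. Then every Borel action of $M$ is hypersmooth.
\end{theorem}

This applies to $\N\times A$ for every countable abelian group $A$, to $\mathbb{Q}_{\geq 0}$, and to the lattice points in any half-space of $\R^d$, rational or not. It has the following consequence for commuting maps.

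\begin{corollary}\label{cor:injective}
A countable family of pairwise commuting Borel self-maps of a standard Borel space, all but at most one of which are injective, generates a hypersmooth equivalence relation.
\end{corollary}

Theorem \ref{thm:linear} has a converse for a large class of monoids that need not be finitely generated. A submonoid $M$ generating the group $G$ is \emph{completely integrally closed} if $g\in M$ whenever $g\in G$ and $c+\N g\subseteq M$ for some $c$. The lattice points of any closed convex cone in $\R^d$ with nonempty interior form such a monoid.

\begin{corollary}\label{cor:cic}
For a countable completely integrally closed monoid $M\subseteq G$, the following are equivalent: every Borel action of $M$ is hypersmooth; $E(M,\N)$ is hypersmooth; $M\cup-M=G$.
\end{corollary}

Schneider also showed that the binary shift of $\N^\ell$ is hypersmooth on a set of full Bernoulli measure \cite[10.1]{Sch}. We extend this to all actions and all measures.

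\begin{theorem}\label{thm:measure}
For every Borel action of a countable commutative monoid $M$ on $X$ and every Borel probability measure $\mu$ on $X$, there is an $E^X_M$-invariant $\mu$-conull Borel set on which $E^X_M$ is hypersmooth.
\end{theorem}

The cases $M=\N$ and $M=G$ of Theorem \ref{thm:linear} are the theorems of Dougherty, Jackson and Kechris \cite[8.1]{DJK} and of Gao and Jackson \cite{GJ}. Shinko, Weilacher and Yu \cite{SWY} extended the latter to bounded-to-one actions of countable commutative monoids, and recorded the question of whether all Borel actions of such monoids are hypersmooth. Schneider conjectured that this holds for $\N^\ell$. The conjecture was refuted independently by Wang \cite{Wang} and by Bursics, Imolay-Kocsis, Lyons and Vidny\'anszky \cite{BILV}. In particular, Wang showed that neither $E(\N^2,\N)$ nor $E(\N^\ell,2)$ for $\ell\geq 3$ is hypersmooth. Thus Theorem \ref{thm:main} was known for groups and for the monoids $\N^\ell$. Wang also gives a positive criterion for planar actions with countably many binary observables \cite[Section 11]{Wang}.

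To our knowledge, Theorem \ref{thm:linear} is new already for $\N\times\Z$. The negative half of Theorem \ref{thm:main} adapts Wang's argument to general monoids. Case (ii) contains Schneider's theorem, and we give a short self-contained proof that also covers irrational planar cones.

Our positive results rest on one criterion, Theorem \ref{thm:criterion}: an action is hypersmooth if each single displacement can be detected by a finite Borel coloring. For the free part of an $\N^\ell$-shift this is essentially \cite[5.6]{Sch}, and a related marker criterion for countable-to-one maps appears in \cite{GHZ}. Our version allows infinitely many generators and arbitrary periodicity. Its proof runs a local algorithm on forward orbits, as in \cite{Sch} and \cite{SWY}, and then joins the scales from the top down, in the spirit of \cite{GJ} and of the union theorem for Borel asymptotic dimension \cite{CJMST}.

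The obstacle to Theorem \ref{thm:linear} is that the required colorings need not exist, even for $\N$, since the shift graph on $[\N]^\N$ has infinite Borel chromatic number \cite{KST}. We show that when our attempt to color a direction fails, the places where periodicity in that direction is violated recede extremely fast. Averaging their heights then gives functions that are almost translation-equivariant. After adjoining these functions to the space, we obtain an action of a new monoid to which the criterion applies.

\begin{remark}
We do not obtain a classification of all countable commutative monoids. For submonoids of groups that are neither finitely generated nor completely integrally closed, a gap remains between the sufficient condition of Theorem \ref{thm:linear} and the obstruction of Theorem \ref{thm:negative}. Nor do we settle whether commuting countable-to-one Borel maps always generate a hyperfinite relation \cite[Question 1.3]{Wang}.
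\end{remark}

Section \ref{sec:prelim} collects the facts we use, and Section \ref{sec:criterion} proves the coloring criterion. We apply it to linearly preordered groups in Section \ref{sec:linear} and to planar cones in Section \ref{sec:planar}. Section \ref{sec:negative} gives the obstruction and completes the classification. Theorem \ref{thm:measure} is proved in Section \ref{sec:measure}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Borel equivalence relations}
We write $E\leq_BF$ if $E$ is Borel reducible to $F$. Parts (i) and (ii) of the next fact are elementary, and (iii) is \cite[8.1]{DJK}.

\begin{fact}\label{fact:hs}
Let $E$ be a Borel equivalence relation on $X$.
\begin{enumerate}[(i)]
 \item $E$ is hypersmooth if and only if there are Borel maps $\sigma_n$ from $X$ to a standard Borel space such that $x\mathrel{E}y$ exactly when $\sigma_n(x)=\sigma_n(y)$ for all large $n$. In particular, hypersmoothness passes downward under $\leq_B$.
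 \item If $X$ is covered by countably many invariant Borel sets on each of which $E$ is hypersmooth, then $E$ is hypersmooth.
 \item For every standard Borel space $Y$, the tail equivalence relation $E(\N,Y)$ is hypersmooth.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[4.6]{KST}}]\label{fact:KST}
A Borel graph of bounded degree has a Borel proper coloring with finitely many colors.
\end{fact}

We identify $[H]^\N$, for infinite $H\subseteq\N$, with the space of strictly increasing sequences from $H$. The following is a standard consequence of the Galvin--Prikry theorem \cite{GP}; see \cite[Lemma 2.2]{Wang} for a proof.

\begin{fact}\label{fact:GP}
Given countably many Borel maps from $[\N]^\N$ to $\N$ or to $2^\N$, there is an infinite $H\subseteq\N$ such that all of them are continuous on $[H]^\N$.
\end{fact}

\subsection{Monoid actions and shifts}
All monoids are countable and commutative. When we write $M\subseteq G$, the group $G$ is generated by $M$, so every finite subset of $G$ can be translated into $M$ by an element of $M$. An element $v\in M$ is an \emph{order unit} if for each $a\in M$ we have $jv-a\in M$ for some $j\in\N$. For an action of $M\subseteq G$, we put
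\[
H_x \ := \ \{a-b : a,b\in M,\ ax=bx\}.
\]
This is a subgroup of $G$. It depends in a Borel way on $x$ and is constant on equivalence classes.

A set is \emph{invariant} if it is a union of $E^X_M$-classes, and \emph{forward invariant} if it is closed under the action.

\begin{lemma}\label{lem:forward}
If the action on a forward invariant Borel set $X'$ is hypersmooth, then so is the action on its saturation, which is Borel.
\end{lemma}

\begin{proof}
The saturation is $\{x:(\exists a)\ ax\in X'\}$. Sending $x$ to $ax$ for the first such $a$ is a Borel reduction.
\end{proof}

\begin{lemma}\label{lem:change}
\begin{enumerate}[(i)]
 \item For every Borel action of $M$ on $X$, we have $E^X_M\leq_BE(M,X)$.
 \item If $M\subseteq M'\subseteq G$ and $c+M'\subseteq M$ for some $c$, then $E(M,\Omega)\leq_BE(M',\Omega)$.
 \item If $M$ is finitely generated, then $E(M,\Omega)$ and $E(\bar M,\Omega)$ are Borel bireducible.
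\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the map $x\mapsto(px)_{p\in M}$ is an equivariant injection.

For (ii), put $z(x)(p)=x(c+p)$ for $p\in M'$. Then $z$ is $M$-equivariant, and $az(x)=bz(y)$ with $a,b\in M'$ implies $(c+a)x=(c+b)y$.

For (iii), every congruence on $M$ is finitely generated, by R\'edei's theorem \cite{Red}. Hence there is a single $c\in M$ such that $a+c=b+c$ whenever $a$ and $b$ have the same image in $G$. The formula used in (ii) now reduces $E(M,\Omega)$ to $E(\bar M,\Omega)$. Composition with $M\to\bar M$ gives the opposite reduction.
\end{proof}

\section{Borel colorings and hypersmoothness}\label{sec:criterion}

\begin{definition}
Let $M$ act on $X$ in a Borel way. The pair $a,b\in M$ is \emph{colorable} if there are $c\in M$ and a Borel map $\chi$ from $X$ to a finite set such that, for all $x\in X$,
\[
\chi(ax)=\chi(bx) \quad\Longrightarrow\quad (a+c)x=(b+c)x.
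\]
\end{definition}

\begin{theorem}\label{thm:criterion}
If every pair of elements of $M$ is colorable, then $E^X_M$ is hypersmooth.
\end{theorem}

The hypothesis lifts along surjective homomorphisms, so in the proof we take $M=\bigcup_m\N^m$ to be free on countably many generators. Write $x\sim_{m,r}y$ if $ax=by$ for some $a,b\in[0,r]^m$, and put $D_m:=14^m+1$. The first step is a substitute for finite Borel asymptotic dimension.

\begin{lemma}\label{lem:cover}
Assume that every pair is colorable, and let $m,r\geq 1$ and $\varepsilon>0$. There are $e\in M$, $s\in\N$, and Borel maps $f_i:X\to[0,1]$ and $p_i:X\to X$, for $i<D_m$, such that for all $x,y\in X$:
\begin{enumerate}[(i)]
 \item each $p_i(x)$ is of the form $(e+u)x$ with $u\in[0,s]^m$;
 \item $f_i(x)=1$ for some $i$;
 \item if $x\sim_{m,r}y$, then $|f_i(x)-f_i(y)|\leq\varepsilon$, and $p_i(x)=p_i(y)$ whenever $f_i(x)>0$.
\end{enumerate}
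\end{lemma}

\begin{proof}
Fix an integer $L\geq\max\{r,r/\varepsilon\}$, and use the sup norm on $\Z^m$. Take the product of the colorings, and the sum of the elements $c$, given by all pairs in $[0,7L]^m$. This yields a Borel $\chi:X\to\{1,\ldots,J\}$ and $e\in M$ such that, for $u,w\in\N^m$ with $|u-w|\leq 7L$,
\begin{equation}\label{eq:chi}
\chi(ux)=\chi(wx)\quad\Longrightarrow\quad (e+u)x=(e+w)x.
\end{equation}

Given any $\xi:\Z^m\to\{1,\ldots,J\}$, we define sets $A_i\subseteq\Z^m$ for $i<D_m$ in turn. To define $A_i$, run through the colors $j=1,\ldots,J$. At step $j$, add every point of color $j$ that is at distance greater than $L$ from $\bigcup_{k<i}A_k$ and at distance greater than $7L$ from the points of smaller color already in $A_i$. This construction has three properties.
\begin{enumerate}[(a)]
 \item Points of $A_i$ within distance $7L$ of each other have the same color.
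 \item Every $u$ is within distance $L$ of some $A_i$. Otherwise each $A_i$ has a point $w_i$ within $7L$ of $u$. The $w_i$ are pairwise more than $L$ apart, whereas a cube of side $14L$ is covered by $14^m$ cubes of side $L$.
 \item It commutes with translations, and whether $u\in A_i$ depends only on the values of $\xi$ within distance $\rho:=7LJD_m$ of $u$.
\end{enumerate}

For $x\in X$, let $A_i(x)$ be the sets obtained from the function equal to $\chi(ux)$ at $u\in\N^m$ and to $1$ elsewhere. Let $o\in\N^m$ have all coordinates equal to $\rho+5L$, and put
\[
f_i(x) \ := \ \min\big\{1,\ \max\{0,\ 2-\operatorname{dist}(o,A_i(x))/L\}\big\}.
\]
Let $p_i(x):=(e+w)x$, where $w$ is the lexicographically first point of $A_i(x)$ within $3L$ of $o$, or $w=o$ if there is none. Then (i) holds with $s=\rho+8L$, and (ii) follows from (b).

For (iii), suppose $ax=by$ with $a,b\in[0,r]^m$. By (c), for all $w$ within $4L$ of $o$ we have
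\[
w\in A_i(y)\quad\Longleftrightarrow\quad w+a-b\in A_i(x).
\]
Hence $|f_i(x)-f_i(y)|\leq r/L\leq\varepsilon$. If $f_i(x)>0$, then $p_i(x)=(e+w)x$ and $p_i(y)=(e+w')y=(e+w'+a-b)x$, where $w$ and $w'+a-b$ are points of $A_i(x)$ at distance at most $7L$. So $p_i(x)=p_i(y)$ by (a) and \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For $m=1,2,\ldots$ in turn, apply Lemma \ref{lem:cover} with
\[
r_m:=m+s_1+\cdots+s_{m-1}\qquad\text{and}\qquad \varepsilon_m:=\frac{1}{3(D_{m+1}+3)},
\]
obtaining $e_m$, $s_m$, $f^m_i$ and $p^m_i$. Write $\sim_m$ for $\sim_{m,r_m}$. Since $r_{m+1}\geq s_m$, part (i) of the lemma gives
\begin{equation}\label{eq:close}
p^m_i(x)\sim_{m+1}p^m_j(x)\qquad\text{for all $x$, $i$ and $j$.}
\end{equation}

At stage $n$ we will move a point through the levels $1,\ldots,n$, choosing at level $m$ among the maps $p^m_i$ by comparing $f^m_i$ with a threshold. We define thresholds $\theta^n_m$, together with sets $Q^n_m$ on which the outcome may be unstable, by recursion on $n\geq 1$. Put $Q^n_{n+1}:=X$, and for $m=n,n-1,\ldots,1$ put
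\begin{align*}
\theta^n_m(z) \ &:= \ \frac{1+\big|\{k: m\leq k\leq n,\ z\in Q^k_{m+1}\}\big|}{D_{m+1}+3},\\
Q^n_m \ &:= \ \Big\{x : (\exists i<D_m)\ \ p^m_i(x)\in Q^n_{m+1}\ \text{ and }\ \big|f^m_i(x)-\theta^n_m(p^m_i(x))\big|\leq\varepsilon_m\Big\}.
\end{align*}
All of these are Borel.

\smallskip
\noindent\underline{Claim (i)}: Each $x$ belongs to $Q^n_m$ for at most $D_m$ values of $n\geq m$.

\smallskip
If $m\leq n<n'$ and $z\in Q^{n'}_{m+1}$, then $\theta^{n'}_m(z)\geq\theta^n_m(z)+3\varepsilon_m$. So each $i<D_m$ witnesses $x\in Q^n_m$ for at most one $n$, which proves the claim.

Applying the claim at level $m+1$ shows that $0<\theta^n_m<1$. For $m\leq n$ we may therefore define $\pi^n_m(x):=p^m_i(x)$, where $i$ is least such that $f^m_i(x)>\theta^n_m(p^m_i(x))$. Let $\sigma^n_m:=\pi^n_n\circ\cdots\circ\pi^n_m$, and let $\sigma^n_{n+1}$ be the identity.

\smallskip
\noindent\underline{Claim (ii)}: If $x\notin Q^n_m$ and $x\sim_my$, then $\sigma^n_m(x)=\sigma^n_m(y)$.

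\smallskip
We use downward induction on $m$, the case $m=n+1$ being vacuous. By Lemma \ref{lem:cover}(iii), both $\pi^n_m(x)$ and $\pi^n_m(y)$ belong to $P:=\{p^m_i(x):i<D_m\}$. If some point of $P$ lies outside $Q^n_{m+1}$, then $\sigma^n_{m+1}$ is constant on $P$ by \eqref{eq:close} and the inductive hypothesis, and we are done.

Otherwise, since $x\notin Q^n_m$, we have $|f^m_i(x)-\theta^n_m(p^m_i(x))|>\varepsilon_m$ for every $i$. If either of the inequalities
\[
f^m_i(x)>\theta^n_m(p^m_i(x)),\qquad f^m_i(y)>\theta^n_m(p^m_i(y))
\]
holds, then $p^m_i(x)=p^m_i(y)$. As $|f^m_i(x)-f^m_i(y)|\leq\varepsilon_m$, the other inequality then holds too. Thus $\pi^n_m(x)=\pi^n_m(y)$, and the claim follows.

\smallskip
Now suppose $ax=by$, and fix $m$ with $a,b\in[0,m]^m$. For $n\geq m$, let $x_n$ and $y_n$ be the images of $x$ and $y$ under $\pi^n_{m-1}\circ\cdots\circ\pi^n_1$. Then $x_n=(e+u)x$ and $y_n=(e+w)y$, where $e=e_1+\cdots+e_{m-1}$ and $u,w\in[0,r_m-m]^m$. Hence $(a+w)x_n=(b+u)y_n$, so $x_n\sim_my_n$. The points $x_n$ range over a finite set, so by Claim (i) we have $x_n\notin Q^n_m$ for all large $n$. By Claim (ii), $\sigma^n_1(x)=\sigma^n_1(y)$ for all large $n$.

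Conversely, each $\sigma^n_1(x)$ is equivalent to $x$. So Fact \ref{fact:hs}(i) applies to the maps $\sigma^n_1$.
\end{proof}

The next lemma supplies most of the colorings we need. Part (i) and Theorem \ref{thm:criterion} together recover the main theorem of \cite{SWY}.

\begin{lemma}\label{lem:colorings}
Let $M$ act on $X$ in a Borel way. In \textup{(ii)--(iv)}, assume $M\subseteq G$.
\begin{enumerate}[(i)]
 \item If $a$ and $b$ act as bounded-to-one maps, then the pair $a,b$ is colorable with $c=0$.
 \item Whether $a,b$ is colorable depends only on $\pm(a-b)$. We may thus speak of colorable elements of $G$.
 \item If $c+\Z g\subseteq M$ for some $c$, then $g$ is colorable.
 \item Let $v$ be an order unit and $\mathcal Z$ a countable family of Borel sets. Let $X(v,\mathcal Z)$ be the set of $x$ for which there are $u\in M$ and $Z\in\mathcal Z$ such that the sequence $\big(1_Z((u+jv)x)\big)_{j\in\N}$ is not eventually constant. Then $X(v,\mathcal Z)$ is invariant and Borel, and $v$ is colorable on it.
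\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the graph joining $ax$ to $bx$ whenever they differ has bounded degree and is Borel by the Lusin--Novikov theorem. Apply Fact \ref{fact:KST}.

For (ii), if $\chi$ and $c$ work for $a,b$, and $a'-b'=a-b$, then $y\mapsto\chi(by)$ and $b+c$ work for $a',b'$.

For (iii), let $z(x):=((c+jg)x)_{j\in\Z}\in X^\Z$. If $a-b=g$, then $z(ax)$ is the shift of $z(bx)$. Compose $z$ with a finite Borel coloring of the graph of the shift on $X^\Z$. If $ax$ and $bx$ get the same color, then $z(ax)=z(bx)$, so $(a+c)x=(b+c)x$.

For (iv), suppose $ax=by$ and choose $j_0$ with $j_0v-a\in M$. If $(u,Z)$ is a witness for $x$, then $(u+j_0v-a+b,Z)$ is a witness for $y$. This proves invariance. The first witness, in a fixed enumeration, is the same for $x$ and $vx$. So if $z(x)\in2^\N$ is the corresponding sequence, then $z(vx)$ is the shift of $z(x)$. Color $x$ by $z(x)(0)$ together with the parity of the least $j$ such that $z(x)(j)\neq z(x)(0)$. Then $x$ and $vx$ get different colors.
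\end{proof}

\section{Linearly preordered groups}\label{sec:linear}

In this section we prove Theorem \ref{thm:linear}. Fix $M$ with $M\cup-M=G$ and a Borel action of $M$ on $X$.

\subsection{Reduction to half-spaces}
If for each $v\in M$ there is $c$ with $c+\Z v\subseteq M$, then we are done by Lemma \ref{lem:colorings}(iii) and Theorem \ref{thm:criterion}. Otherwise, fix $v_0\in M$ for which no such $c$ exists. No positive multiple of $-v_0$ lies in $M$. For each $c\in G$ there is $n\in\N$ with $c-nv_0\notin M$, and hence $nv_0-c\in M$. As in H\"older's theorem on ordered groups, the formula
\[
\phi(g) \ := \ \inf\{m/n : m\in\Z,\ n\geq1,\ mv_0-ng\in M\}
\]
defines a homomorphism $G\to\R$ that is nonnegative on $M$ and has $\phi(v_0)=1$. It follows that $\{\phi>0\}\subseteq M\subseteq\{\phi\geq0\}$, so $v_0+\{\phi\geq 0\}\subseteq M$. By Lemma \ref{lem:change}(i) and (ii), we may assume that
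\[
M=\{g\in G:\phi(g)\geq0\}.
\]
Now the elements of $\ker\phi$ act bijectively, and every $v$ with $\phi(v)>0$ is an order unit.

Let $\phi(w)>0$. On the forward invariant set $\{x:wx=x\}$ each $a\in M$ acts injectively, since $jw-a\in M$ for some $j$. So the action there is hypersmooth, by Lemma \ref{lem:colorings}(i) and Theorem \ref{thm:criterion}. The saturation of this set is $\{x:w\in H_x\}$. By Lemma \ref{lem:forward} and Fact \ref{fact:hs}(ii), we may discard all such saturations and assume that
\[
H_x\subseteq\ker\phi\qquad\text{for all $x\in X$.}
\]
We also regard $X$ as a Borel subset of $2^\N$. Finally, we fix a symmetric subadditive function $|\cdot|:G\to\N$ with $|0|=0$ whose balls $B_n:=\{g:|g|\leq n\}$ are finite, such as a weighted word length.

\subsection{A dichotomy for each direction}
Fix $v$ with $\phi(v)>0$. Since $v\notin H_x$, we can define $\lambda(x)$ to be the first coordinate at which $x$ and $vx$ differ. Let $\mathcal Z_0$ be the family of sets $\{x:x(i)=1\}$ for $i\in\N$, and let $X_0$ be the invariant set $X\setminus X(v,\mathcal Z_0)$. For $x\in X_0$ and $u\in G$, every coordinate of $(u+jv)x$ converges as $j\to\infty$, so $\lambda((u+jv)x)\to\infty$.

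For $x\in X_0$, $n\in\N$ and $u\in G$, put
\begin{align*}
K_n(x) \ &:= \ B_n+\Z v+\langle H_x\cap B_n\rangle,\\
t_n(x,u) \ &:= \ \sup\Big(\{0\}\cup\big\{\phi(p): p\in M\cap(u+K_n(x)),\ \lambda(px)\leq n\big\}\Big).
\end{align*}
Thus $t_n(x,u)$ is the greatest height at which $v$-periodicity fails to precision $n$, inside a tube around the line $u+\Z v$.

\begin{lemma}\label{lem:tops}
Let $x\in X_0$, $u,g\in G$ and $a\in M$.
\begin{enumerate}[(i)]
 \item $t_n(x,u)$ is finite and nondecreasing in $n$, and $t_n(x,0)\to\infty$.
 \item $t_n(x,u+g)\leq t_{n+|g|}(x,u)$.
 \item $t_n(ax,u)=\max\{0,\ t_n(x,u+a)-\phi(a)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\langle H_x\cap B_n\rangle$ is generated by finitely many elements of $H_x\subseteq\ker\phi$. So there is $C$ such that $(p+h)x=px$ for all $h$ in this group and all $p$ with $\phi(p)\geq C$. Above height $C$ we may therefore replace $u+K_n(x)$ by $u+B_n+\Z v$, which is a finite union of lines along each of which $\lambda\to\infty$. This proves finiteness. Monotonicity is clear, and $t_n(x,0)\geq j\phi(v)$ as soon as $n\geq\lambda(jvx)$.

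Part (ii) holds because $K_n(x)+g\subseteq K_{n+|g|}(x)$. Part (iii) holds because $K_n(ax)=K_n(x)$, and because $p-a\in M$ exactly when $\phi(p)\geq\phi(a)$.
\end{proof}

For $x\in X_0$, let $\kappa(x)$ be the least $n\geq1$ with $t_n(x,0)>0$. Put
\[
Z \ := \ \big\{x\in X_0:\lfloor\log_2\kappa(x)\rfloor=\lfloor\log_2\kappa(vx)\rfloor\big\}
\qquad\text{and}\qquad
W_v \ := \ X\setminus X\big(v,\mathcal Z_0\cup\{Z\}\big).
\]
By Lemma \ref{lem:colorings}(iv), $W_v$ is an invariant Borel subset of $X_0$, and $v$ is colorable on its complement.

\begin{lemma}\label{lem:flat}
For each $x\in W_v$, we have $t_n(x,0)=O(\log n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The set $K_n(x)$ is invariant under translation by $v$. So by Lemma \ref{lem:tops}(iii), $\kappa(jvx)$ is the least $n\geq1$ with $t_n(x,0)>j\phi(v)$. This is nondecreasing in $j$ and tends to infinity, so $jvx\notin Z$ for infinitely many $j$. Since $x\in W_v$, it follows that $jvx\notin Z$ for all large $j$. Hence there is $j_0$ such that $\kappa(jvx)\geq2^{j-j_0}$ for all $j$. That is, $t_n(x,0)\leq j\phi(v)$ whenever $1\leq n<2^{j-j_0}$.
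\end{proof}

\subsection{Approximate heights}
For $x\in W_v$, $n\geq1$ and $u\in G$, define
\[
\zeta_n(x,u) \ := \ -\phi(u)+\frac1n\sum_{j=2n+1}^{3n}t_j(x,u).
\]
By Lemma \ref{lem:flat}, there is a least $k_x\geq1$ such that $t_{6n}(x,0)\leq\sqrt n$ for all $n\geq k_x$.\begin{lemma}\label{lem:zeta}
Let $x\in W_v$.
\begin{enumerate}[(i)]
 \item If $n\geq k_x$ and $|u|,|u+g|\leq n$, then $|\zeta_n(x,u+g)-\zeta_n(x,u)+\phi(g)|\leq|g|/\sqrt n$.
 \item If $g\in H_x$ and $|g|\leq n$, then $\zeta_n(x,u+g)=\zeta_n(x,u)$.
 \item Let $a\in M$. For all large $n$, we have $\zeta_n(ax,u)=\zeta_n(x,u+a)$ whenever $|u+a|\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $|g|\leq2n$. By Lemma \ref{lem:tops}(ii),
\[
\sum_{j=2n+1}^{3n}t_j(x,u+g)-\sum_{j=2n+1}^{3n}t_j(x,u) \ \leq \ \sum_{j=3n+1}^{3n+|g|}t_j(x,u) \ \leq \ |g|\,t_{6n}(x,0) \ \leq \ |g|\sqrt n.
\]
The same bound holds with $u$ and $u+g$ interchanged.

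In (ii) we have $\phi(g)=0$, and $K_j(x)+g=K_j(x)$ for $j\geq n$.

For (iii), let $n$ be so large that $t_n(x,0)>\phi(a)$. If $j>2n$ and $|u+a|\leq n$, then $t_j(x,u+a)\geq t_n(x,0)$. So $t_j(ax,u)=t_j(x,u+a)-\phi(a)$ by Lemma \ref{lem:tops}(iii).
\end{proof}

\begin{lemma}\label{lem:wild}
The action of $M$ on $W_v$ is hypersmooth.
\end{lemma}

\begin{proof}
For $k\geq1$, let $I_k:=\{(n,u)\in\N\times G:|u|\leq n-k\}$. Let $Y$ be the standard Borel space of triples $(x,k,\eta)$, where $x\in W_v$, $k\geq1$ and $\eta:I_k\to\R$, such that whenever $(n,u)$ and $(n,u+g)$ lie in $I_k$,
\begin{align}
|\eta(n,u+g)-\eta(n,u)+\phi(g)| \ &\leq \ |g|/\sqrt n, \label{eq:lip}\\
\eta(n,u+g) \ &= \ \eta(n,u)\qquad\text{if $g\in H_x$ and $|g|\leq n$.} \label{eq:per}
\end{align}
The monoid $N:=\{(a,i)\in M\times\N:|a|\leq i\}$ acts on $Y$ by
\[
(a,i)(x,k,\eta):=(ax,\,k+i,\,\eta'),\qquad\text{where }\ \eta'(n,u):=\eta(n,u+a)\ \text{ for }(n,u)\in I_{k+i}.
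\]

By Lemma \ref{lem:zeta}(i) and (ii), $\Psi(x):=\big(x,k_x,(\zeta_n(x,u))_{(n,u)\in I_{k_x}}\big)$ defines a Borel map $W_v\to Y$. By Lemma \ref{lem:zeta}(iii), for each $a\in M$ and all large $k$ we have
\[
(a,k-k_x)\Psi(x) \ = \ \big(ax,\,k,\,(\zeta_n(ax,u))_{(n,u)\in I_k}\big).
\]
So $ax=by$ implies that $\Psi(x)$ and $\Psi(y)$ are equivalent. The converse is clear from the first coordinate, so $\Psi$ is a reduction. By Theorem \ref{thm:criterion}, it remains to show that every pair $(a,i),(b,i')$ in $N$ is colorable on $Y$. Put $g:=a-b$.

\smallskip
\noindent\underline{Case 1}: $i\neq i'$. Color $(x,k,\eta)$ by $k$ modulo $|i-i'|+1$.

\smallskip
\noindent\underline{Case 2}: $i=i'$ and $\phi(g)\neq0$. Fix $n_g\geq 1$ with $|g|/\sqrt{n_g}\leq|\phi(g)|/2$. Color $(x,k,\eta)$ by
\[
\big\lfloor 2\,\eta(n,0)/|\phi(g)|\big\rfloor \bmod 4,\qquad\text{where } n=\max\{k,n_g\}.
\]
The images of $(x,k,\eta)$ under $(a,i)$ and $(b,i)$ use the same $n$, and their colors are computed from $\eta(n,a)$ and $\eta(n,b)$. By \eqref{eq:lip}, these two numbers differ by between $|\phi(g)|/2$ and $3|\phi(g)|/2$ in absolute value. So the colors differ.

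\smallskip
\noindent\underline{Case 3}: $i=i'$ and $\phi(g)=0$. Since $g$ acts bijectively on $X$, there is a finite Borel coloring $\chi$ such that $\chi(gy)=\chi(y)$ implies $gy=y$. Color $(x,k,\eta)$ by $\chi(x)$. If $\chi(ax)=\chi(bx)$, then $ax=bx$, so $g\in H_x$. By \eqref{eq:per}, the images of $(x,k,\eta)$ under $(a,i)$ and $(b,i)$ then become equal after applying $(0,|g|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The action is hypersmooth on each of the countably many invariant sets $W_v$ with $\phi(v)>0$. On the complement of their union, every $v$ with $\phi(v)>0$ is colorable by construction, and every element of $\ker\phi$ is colorable by Lemma \ref{lem:colorings}(i). Theorem \ref{thm:criterion} and Fact \ref{fact:hs}(ii) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:injective}]
Let the maps be $f,g_0,g_1,\ldots$, with each $g_i$ injective, and let $A:=\bigoplus_\N\Z$. For $x\in X$ and $(j,u)\in\N\times A$, write $u=a-b$ with $a,b\in\bigoplus_\N\N$. Let $z(x)(j,u)$ be the point $y$ with $g^by=g^af^jx$ if there is one, and a new symbol $*$ otherwise. By injectivity, $y$ is unique and does not depend on the choice of $a$ and $b$.

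The map $z$ is Borel by the Lusin--Suslin theorem, and it intertwines the given maps with the shifts. If $(j,u)z(x)=(j',u')z(x')$, then $z(x)(j,u-u')=f^{j'}x'$, so $x$ and $x'$ are equivalent. Hence $z$ is a reduction to $E(\N\times A,X\sqcup\{*\})$, which is hypersmooth by Theorem \ref{thm:linear}.
\end{proof}

One of the two commuting maps in the counterexample \cite[Example 3.3]{BILV} is finite-to-one, so ``injective'' cannot be weakened to ``finite-to-one'' in Corollary \ref{cor:injective}. We do not know the answer in between.

\begin{question}
Does Corollary \ref{cor:injective} hold with ``bounded-to-one'' in place of ``injective''?
\end{question}

\section{Planar cones}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Let $G$ be a finitely generated abelian group of rank $2$, let $\ell_1,\ell_2:G\to\R$ be homomorphisms that are linearly independent over $\R$, and let $M=\{g:\ell_1(g)\geq0,\ \ell_2(g)\geq0\}$. Then $E(M,\Omega)$ is hypersmooth for every finite $\Omega$.
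\end{theorem}

We follow the division into a tame and a wild part introduced in \cite{Sch}. The next lemma takes the place of the coloring constructed in \cite[Section 8]{Sch}.

\begin{lemma}\label{lem:array}
Let $J$ be a finite set, and let $\alpha>0$ and $n_0\in\N$. Let $\mathcal A$ be the set of arrays $y_n(i)\in J$, indexed by $n\geq n_0$ and $|i|\leq\alpha n$, for which there is $i_0$ such that $y_n(i_0)\neq y_n(i_0+1)$ for infinitely many $n$. There is a finite Borel coloring of $\mathcal A$ that gives $y$ and $y'$ different colors whenever $y'_n(i)=y_n(i+1)$ at all places where both sides are defined.
\end{lemma}

\begin{proof}
Let $\beta:=\alpha/3$ and fix an integer $K>1/\beta$. By discarding rows, we may assume $\beta n_0\geq2$. Say that row $n$ of $y$ \emph{changes at} $i$ if $y_n(i)\neq y_n(i+1)$. For $|j|\leq\beta n$, say that row $n$ is \emph{active at} $j$ if it changes at some $i$ with $|i-j|\leq\beta n$. For each $j$, infinitely many rows are active at $j$. Let $n(y)$ be the first row that is active at $0$.

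Put $m_0:=n(y)$. Given $m_j$, let $m_{j+1}$ be the first row $n\geq m_j$ that is active at $j+1$, and stop if $m_{j+1}<m_j+K$. Until we stop we have $m_j\geq n_0+jK$, so $j+1\leq\beta m_j$ and the definition makes sense.

This process does stop. Indeed, take a row $N\geq m_0$ that changes at $i_0$ and is so large that $j^*:=\lfloor\beta N\rfloor-|i_0|$ satisfies $Kj^*>N$. Row $N$ is active at $1,\ldots,j^*$. If the process never stopped, we would have $Kj^*\leq m_{j^*}\leq N$, a contradiction. Let $a^+(y)$ be the least $j$ with $m_{j+1}<m_j+K$. Define $a^-(y)$ in the same way, using activity at $-(j+1)$.

Finally, with $n=n(y)$, let $i(y)$ be the least $i\in[0,\beta n]$ at which row $n$ changes. If there is none, let $i(y)$ be the greatest negative $i$ at which it changes. The color of $y$ records $n(y)$ modulo $K$, the symbol $y_{n(y)}(0)$, whether $i(y)\geq0$, and the parities of $a^+(y)$, $a^-(y)$ and $i(y)$.

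Suppose $y'_n(i)=y_n(i+1)$ wherever both are defined, and suppose that $y$ and $y'$ have the same color. A row of $y'$ is active at $j$ exactly when that row of $y$ is active at $j+1$, provided both statements are defined. So if $n(y')\geq n(y)+K$, then the process for $y$ has $m_1=n(y')$ and continues as the process for $y'$. This gives $a^+(y)=a^+(y')+1$. Symmetrically, $n(y)\geq n(y')+K$ gives $a^-(y')=a^-(y)+1$. Both are impossible, so $n(y)=n(y')=:n$.

Now $y_n(0)=y'_n(0)=y_n(1)$, so row $n$ of $y$ does not change at $0$. Since $i(y)$ and $i(y')$ are both nonnegative or both negative, it follows that $i(y')=i(y)-1$. This contradicts the equality of their parities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Fix $v$ with $\ell_1(v),\ell_2(v)>0$, and rescale so that both values are $1$. Call $\min\{\ell_1(p),\ell_2(p)\}$ the \emph{depth} of $p$. The homomorphism $w:=\ell_1-\ell_2$ is nonzero and vanishes on $v$. Hence $w(G)=\delta\Z$ for some $\delta>0$, and each strip $\{|w|\leq R\}$ is a finite union of cosets of $\Z v$. For $g\in G$ and $x\in\Omega^M$, put
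\[
Z_g(x) \ := \ \{p\in M: p+g\in M,\ x(p)\neq x(p+g)\}.
\]
This set has unbounded depth exactly when $g\notin H_x$. For $a\in M$, the sets $Z_g(ax)+a$ and $Z_g(x)$ agree at all points of sufficiently large depth. Let $W_g$ be the invariant Borel set of those $x$ for which $g\notin H_x$ and $Z_g(x)$ meets each coset of $\Z v$ in a finite set.

\smallskip
\noindent\underline{The wild part}. For $x\in W_g$, the set $Z_g(x)$ meets each strip in a finite set. It has unbounded depth on at least one of the sides $\{w\geq0\}$ and $\{w\leq0\}$, and each of these two conditions is invariant. By symmetry it is enough to treat the first. On that side the depth equals $\ell_2$.

For $j\in\N$, let $P_j(x)$ be the set of points of the finite set $Z_g(x)\cap\{0\leq w\leq j\delta\}$ at which $\ell_2$ is largest, and let $S_j(x):=\{px:p\in P_j(x)\}$. As $j\to\infty$, both $\ell_2$ and $w$ tend to infinity on $P_j(x)$. Hence, for each $a\in M$ and all large $j$,
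\[
P_j(ax)+a=P_{j+w(a)/\delta}(x),\qquad\text{and so}\qquad S_j(ax)=S_{j+w(a)/\delta}(x).
\]
For large $j$, the set $S_j(x)$ is nonempty and consists of points equivalent to $x$. So $x\mapsto(S_j(x))_j$ is a Borel reduction to tail equivalence of sequences of finite subsets of $\Omega^M$. By Fact \ref{fact:hs}, the action on $W_g$ is hypersmooth.

\smallskip
\noindent\underline{The tame part}. As $G$ has only countably many subgroups, it remains to fix $H\leq G$ and consider the points $x$ outside all the sets $W_g$ with $H_x=H$. Fix generators $h_1,\ldots,h_k$ of $H$. By Lemma \ref{lem:forward}, we may restrict to the forward invariant subset on which every $Z_{h_i}(x)$ is empty. We show that every $g\in G$ is colorable there.

If $g\in H$, write $g$ as a sum of elements $\pm h_i$, and choose $c$ such that $c$ plus each partial sum lies in $M$. Then $(c+g)x=cx$ for all $x$ in our set, so a constant coloring works. If $g$ is a torsion element, use Lemma \ref{lem:colorings}(iii). So let $g\notin H$ have infinite order. For each $x$, the set $Z_g(x)$ meets some coset of $\Z v$ infinitely often.

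Suppose $w(g)=0$. Replacing $g$ by $-g$ if necessary, we may assume that $g$ is an order unit. A coset of $\Z v$ is covered by finitely many cosets of $\Z g$, so $x$ is not eventually constant along some ray $u+\N g$. Lemma \ref{lem:colorings}(iv) applies, with $\mathcal Z$ the family of sets $\{x:x(0)=\omega\}$ for $\omega\in\Omega$.

Suppose $w(g)\neq0$. Then $\Z v+\Z g$ has a finite set $F$ of coset representatives in $G$. For suitable $\alpha>0$ and $n_0$, the array
\[
x_n(i) \ := \ \big(x(p+nv+ig)\big)_{p\in F}\ \in\ \Omega^F
\]
is defined for all $n\geq n_0$ and $|i|\leq\alpha n$. Every coset of $\Z v$ has the form $p+i_0g+\Z v$ with $p\in F$, so this array belongs to the set $\mathcal A$ of Lemma \ref{lem:array}. If $a-b=g$, then $(ax)_n(i)=(bx)_n(i+1)$. Thus Lemma \ref{lem:array} shows that $g$ is colorable, and Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\section{Non-hypersmooth shifts and the classification}\label{sec:negative}

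Let $M\subseteq G$, and suppose $q\in G$ is such that $M$ contains no set of the form $p+\N q$ or $p-\N q$. Then $q$ has infinite order, and $M$ is partitioned into maximal finite progressions $\{p,p+q,\ldots,p+jq\}$, which we call \emph{runs}.

\begin{theorem}\label{thm:negative}
In this situation, $E(M,\N)$ is not hypersmooth. If in addition, for each $c\in M$, infinitely many runs of the same length meet $c+M$, then $E(M,2)$ is not hypersmooth.
\end{theorem}

The Galvin--Prikry theorem is used against hypersmoothness in both \cite{Wang} and \cite{BILV}. The closed walks below are a variant of those in \cite[Lemma 2.3]{Wang}.

\begin{proof}
Choose $c_0,c_1,\ldots\in M$ such that, for each $a\in M$, we have $c_k\in a+M$ for all large $k$. We first define lengths $r_k\geq1$ and a continuous map $\Phi$ from $[\N]^\N$ to the shift space. In both cases, $y\in[\N]^\N$ is cut into consecutive blocks $y_0,y_1,\ldots$ of lengths $r_0,r_1,\ldots$.
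\begin{itemize}
 \item For the alphabet $\N$, choose distinct runs $\rho_k$ meeting $c_k+M$, and let $r_k:=|\rho_k|$. Let $\Phi(y)$ display $y_k$ along $\rho_k$ in the direction $q$, and put $0$ elsewhere.
 \item For the alphabet $2$, choose distinct runs $\rho_{k,s}$ for $k,s\in\N$. By the pigeonhole principle, we can arrange that their length $r_k$ depends only on $k$, and that the $i_k$th point of $\rho_{k,s}$ lies in $c_k+M$ for some $i_k$ depending only on $k$. Let $\Phi(y)$ be $1$ at the $i$th point of $\rho_{k,s}$ if the $i$th entry of $y_k$ is $s$, and $0$ elsewhere.
\end{itemize}
In both cases we have:
\begin{equation}\label{eq:differ}
\text{if the blocks $y_k$ and $y'_k$ are disjoint, then $\Phi(y)$ and $\Phi(y')$ differ somewhere on $c_k+M$.}
\end{equation}

Given $e\in[\N]^\N$, cut it into blocks of lengths $r_k+1$. Let $e^-$ and $e^+$ be obtained by deleting the last entry and the first entry, respectively, of every block. Then $\Phi(e^+)(p)=\Phi(e^-)(p+q)$ whenever $p,p+q\in M$. So if $q=a-b$, then $b\Phi(e^+)=a\Phi(e^-)$.

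Suppose that the shift relation $E$ is the increasing union of the kernels of Borel maps $\sigma_n$ into $2^\N$. Let $N(e)$ be the least $n$ with $\sigma_n\Phi(e^-)=\sigma_n\Phi(e^+)$. By Fact \ref{fact:GP}, there is an infinite $H\subseteq\N$ such that $N$ and all the maps $\sigma_n\circ\Phi$ are continuous on $[H]^\N$.

Let $\Gamma_k$ be the following directed multigraph. Its vertices are the increasing sequences from $H$ made of $k$ blocks of lengths $r_0,\ldots,r_{k-1}$. Its edges are the increasing sequences $e$ from $H$ made of $k$ blocks of lengths $r_0+1,\ldots,r_{k-1}+1$, with $e$ going from $e^-$ to $e^+$. Walks may use edges in either direction, and the \emph{weight} of a walk is its number of forward steps minus its number of backward steps. We construct closed walks $\omega_k$ in $\Gamma_k$ of positive weight.

The graph $\Gamma_0$ is a single loop, and $\omega_0$ traverses it once. Given $\omega_k$, choose $t$ such that $t$ traversals of $\omega_k$ have total weight $D\geq r_k$. Traverse $\omega_k$ forward $2t$ times and then backward $t$ times. Let $(h_j)$, indexed by a sufficiently large finite interval of integers, be an increasing sequence of elements of $H$ above all entries occurring in $\omega_k$. Put
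\[
h'_j:=h_j\ \text{ for }j\geq2D,\qquad h'_j:=h_{j-D}\ \text{ for }j<2D,
\]
so that $(h'_j)$ is also increasing. When the running weight is $j$, append to the current vertex the block $(h_j,\ldots,h_{j+r_k-1})$ during the forward traversals, and the block $(h'_j,\ldots,h'_{j+r_k-1})$ during the backward ones. The two rules agree at the turning point $j=2D$. The final block, at $j=D$, equals the initial one because $D\geq r_k$. This defines a closed walk $\omega_{k+1}$ of weight $D$.

The edges of $\omega_{k+1}$ extend edges of $\omega_k$, and every edge of $\omega_k$ is so extended. Moreover, every vertex of $\omega_k$ has two extensions in $\omega_{k+1}$ whose last blocks are disjoint, coming from the first and the $(t+1)$st traversals.

Let $C\subseteq[H]^\N$ be the set of sequences whose first $k$ blocks form a vertex of $\omega_k$ for every $k$. Define $C'\subseteq[H]^\N$ in the same way from the edges. Both sets are compact, and $e^\pm\in C$ for all $e\in C'$. By continuity, $N$ is bounded on $C'$, say by $n$.

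On $C$, each coordinate of $\sigma_n\Phi$ depends only on the first $k$ blocks, for some $k$. Every edge of $\omega_k$ extends to an element of $C'$, so this coordinate takes the same value at the two ends of each edge of $\omega_k$. It is therefore constant on $C$. Hence $\Phi[C]$ lies in the $E$-class of a single point $x$.

By the Baire category theorem, one of the closed sets $\{y\in C:a\Phi(y)=bx\}$ contains all elements of $C$ extending some vertex of some $\omega_k$. We may take $k$ so large that $c_k\in a+M$. This vertex has extensions $y,y'\in C$ with $y_k$ and $y'_k$ disjoint. Then $a\Phi(y)=a\Phi(y')$, contradicting \eqref{eq:differ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cic}]
If $M\cup-M=G$, apply Theorem \ref{thm:linear}. Otherwise take $q\notin M\cup-M$. By complete integral closure, $M$ contains no set $p\pm\N q$, so Theorem \ref{thm:negative} shows that $E(M,\N)$ is not hypersmooth.
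\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:change}(iii), we may assume $M\subseteq G$. The cone $C$ generated by $M$ in $G\otimes\R$ is a rational polyhedral cone of dimension $d$, and its largest linear subspace has dimension $d_0$. Let $\tilde M$ be the set of elements of $G$ whose images lie in $C$. By Gordan's lemma, $\tilde M=F+M$ for some finite $F$, so $c+\tilde M\subseteq M$ for some $c$. Thus $E(M,\Omega)\leq_BE(\tilde M,\Omega)$ by Lemma \ref{lem:change}(ii).

If $d-d_0\leq1$, then $C$ is a half-space or the whole space, so $\tilde M\cup-\tilde M=G$. By Theorem \ref{thm:linear}, $E(M,\Omega)$ is hypersmooth for every $\Omega$. By Lemma \ref{lem:change}(i), so is every Borel action of $M$. If $d=2$, $d_0=0$ and $\Omega$ is finite, then Theorem \ref{thm:planar} applies to $\tilde M$.

For the converse, suppose $d-d_0\geq2$. Then $C$ has a face of codimension $2$. It lies in two facets, given by linearly independent homomorphisms $\ell_1,\ell_2:G\to\Z$ that are nonnegative on $M$. Choose $q\in G$ with $\ell_1(q)>0>\ell_2(q)$. Then $M$ contains no set $p\pm\N q$, and the run through $p$ has at most $\ell_1(p)+\ell_2(p)+1$ points. By Theorem \ref{thm:negative}, $E(M,\Omega)$ is not hypersmooth when $\Omega$ is infinite.

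If also $d\geq3$, then our face is nonzero, so it contains the image of some $e\in M$ of infinite order. For each $c\in M$, the points $c+je$ with $j\in\N$ have the same values of $\ell_1$ and $\ell_2$. They therefore lie in distinct runs of bounded length. By Theorem \ref{thm:negative}, $E(M,2)$ is not hypersmooth, and hence neither is $E(M,\Omega)$.
\end{proof}

\section{Hypersmoothness in measure}\label{sec:measure}

The proof of Theorem \ref{thm:measure} does not use colorings. It applies correlated sampling, a standard rounding device (see for instance \cite{KT}), to F{\o}lner sets.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
We may assume that $M$ is free on generators $e_1,e_2,\ldots$ and that $X\subseteq2^\N$. Let $\nu$ be a convex combination, with positive coefficients, of the pushforwards of $\mu$ under all elements of $M$. Put $F_n:=[0,2^n)^n\subseteq M$. Choose $k_n$ such that, for all $x$ outside a set of $\nu$-measure at most $2^{-n}$, distinct points of $[0,2^n]^nx$ have distinct initial segments of length $k_n$.

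For $s\in2^{k_n}$, let $w_x(s)$ be the number of $u\in F_n$ such that $ux$ begins with $s$. Let $\xi_{n,s}$ be independent exponential random variables of mean $1$, and let $s_n(x)$ be the first $s$ minimizing $\xi_{n,s}/w_x(s)$. Put $\sigma_n(x):=ux$, where $u\in F_n$ is first such that $ux$ begins with $s_n(x)$.

Let $y=e_ix$ with $i\leq n$, and write $w^-:=\min\{w_x,w_y\}$ and $w^+:=\max\{w_x,w_y\}$. Then $\sum_s(w^+(s)-w^-(s))\leq2^{1-n}|F_n|$. For each $s$, consider the event that
\[
\xi_{n,s}/w^-(s)<\xi_{n,s'}/w^+(s')\qquad\text{for all $s'\neq s$.}
\]
It forces $s_n(x)=s_n(y)=s$, and it has probability at least $w^-(s)/\sum_{s'}w^+(s')$. These events are disjoint, so $s_n(x)\neq s_n(y)$ with probability at most $2^{1-n}$.

By the Borel--Cantelli lemma and Fubini's theorem, we can fix values of the $\xi_{n,s}$ such that $\nu$-almost every $x$ has the following property: for each $i$, we have $\sigma_n(x)=\sigma_n(e_ix)$ for all large $n$. Let $X'$ be the set of $x$ such that $ax$ has this property for every $a\in M$. Then $X'$ is Borel, forward invariant and $\mu$-conull. The action on $X'$ is hypersmooth by Fact \ref{fact:hs}(i), and Lemma \ref{lem:forward} extends this to the saturation of $X'$.
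\end{proof}

\end{document}
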